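\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Maximal $n$-orthogonal modules and periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Erdmann and Holm proved that minimal projective resolutions over a
selfinjective algebra with a maximal $n$-orthogonal module $X$ are
bounded. We show, over any field, that their terms repeat with a period
common to all modules, and for $n=1$ we read off such a period from $X$.
We also show that the modules themselves need not be periodic: there is
a counterexample with $n=1$ over every field which is not algebraic over
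a finite field.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In O.~Iyama's higher Auslander-Reiten theory \cite{Iyama}, algebras
with a maximal $n$-orthogonal module take the place of algebras of finite
representation type. A module $X$ over an algebra $A$ is
{\it maximal $n$-orthogonal}, or $(n+1)$-cluster tilting, if
\begin{align*}
\add(X)&=\{M\mid \Ext^i_A(X,M)=0 \text{ for } 1\le i\le n\}\\
       &=\{M\mid \Ext^i_A(M,X)=0 \text{ for } 1\le i\le n\}.
\end{align*}
Selfinjective algebras with such modules include the preprojective
algebras of Dynkin type \cite{GLS}, many orbit algebras of repetitive
categories \cite{DI}, \cite{CDIM}, and some tame symmetric algebras
\cite{E2}, \cite{Kringeland}.

Over a selfinjective algebra of finite type, every non-projective
indecomposable module is $\Omega$-periodic. K.~Erdmann and T.~Holm
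\cite{EH} found that part of this survives in the higher theory. If $A$
is selfinjective with Nakayama functor $\nu$ and $X$ is maximal
$n$-orthogonal, then $\Omega^{n+2}\nu$ permutes the non-projective
indecomposable summands of $X$, and every $A$-module has complexity at
most 1. Versions for triangulated categories are given in \cite{Bergh},
and selfinjectivity cannot be omitted \cite{MV}.

More is known when the field is algebraically closed. By a theorem of
A.~Dugas \cite{Dugas}, which can also be derived from work of E.~Dade
\cite{Dade}, simple modules of complexity 1 are then periodic. Hence $A$
is twisted periodic as a bimodule \cite{GSS}. This argument does not
relate the period to $X$, and it leaves open whether all modules are
periodic. The latter would have followed from the periodicity
conjecture, which H.~Enomoto has recently disproved \cite{Enomoto};
maximal $n$-orthogonal modules are not considered in his paper.

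\smallskip

Our first result strengthens the theorem of Erdmann and Holm under its
original hypotheses.

\begin{theorem}\label{thm-main}
Let $A$ be a selfinjective algebra over an arbitrary field, and let $X$
be a maximal $n$-orthogonal $A$-module, where $n\ge1$. There is an
integer $p\ge1$ with the following properties.
\begin{enumerate}
\item[(a)] $(\Omega^{n+2}\nu)^pS\cong S$ for every non-projective simple
module $S$.
\item[(b)] For every module $M$ without projective summands,
$(\Omega^{n+2}\nu)^pM$ and $M$ have the same composition factors, and the
terms of the minimal projective resolution of $M$ satisfy
$$P_{i+p(n+2)}\cong\nu^{-p}P_i\qquad\text{for all } i\ge0.$$
\end{enumerate}
If $n=1$, one can take for $p$ the order $r$ of the permutation which
$\Omega^3\nu$ induces on the non-projective indecomposable summands of
$X$. This order does not depend on $X$.
\end{theorem}

Since $\nu$ permutes the finitely many indecomposable projectives, the
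sequences $(P_i)$ have a common period. For $n=1$ and $A$ weakly
symmetric, $3r$ is such a period. Over an algebraically closed field the
mere existence of $p$ follows from \cite{EH} and \cite{Dugas}. What is new
in Theorem \ref{thm-main} is the value of $p$ for $n=1$ and, for all $n$,
the arbitrary field.

Our second result settles the question whether the conclusion can be
improved further, to periodicity of all modules.

\begin{theorem}\label{thm-sharp}
Let $K$ be a field which is not algebraic over a finite field. There is a
selfinjective $K$-algebra which has a maximal $1$-orthogonal module, and
which has a non-projective indecomposable module that is neither
$\Omega$-periodic nor $\Omega^{n+2}\nu$-periodic for any $n\ge1$.
\end{theorem}

The condition on $K$ is necessary, see \ref{rem-fields}. In
\cite[5.3]{EH} the question is raised whether an algebra all of whose
modules have complexity at most 1 can have modules which are not
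$\Omega^{n+2}\nu$-periodic. By Theorem \ref{thm-sharp} this happens even
in the presence of a maximal $1$-orthogonal module.

The examples are double covers of weighted surface algebras \cite{ES}
whose relations have been twisted by scalars. The idea of such a twist is
due to Enomoto, who applied it to one algebra with three simple modules.
The main work here is to construct maximal $1$-orthogonal modules. For
suitable triangulated surfaces we obtain one from each choice of
triangulations of certain polygons (Theorem \ref{thm-surface}).

\medskip

Throughout, $K$ is a field, algebras and modules have finite dimension
over $K$, and modules are right modules. Paths are composed from left to
right.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and preliminaries}

\subsection{Selfinjective algebras}\label{sec-selfinj}
Let $A$ be selfinjective. For our purposes we may assume that $A$ is
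basic and has no semisimple block. Then $\nu$ is the twist by an
automorphism of $A$. On the stable category, $\Omega$ and $\nu$ are
commuting equivalences which preserve triangles up to sign, and
$\tau\cong\Omega^2\nu$; see \cite[Chapter IV]{ARS}. If $L\to M\to N\to$ is
a triangle, then $M$ is stably isomorphic to the middle term of an
extension of $N$ by $L$.

A module $N$ without projective summands is annihilated by $\soc A$, and
it satisfies $\Hom_A(N,S)=\underline{\Hom}_A(N,S)$ and
$\Hom_A(S,N)=\underline{\Hom}_A(S,N)$ for $S$ simple. For an arbitrary
module $N$, the submodule $N\soc A$ is the socle of a maximal projective
summand.

\subsection{Maximal $n$-orthogonal modules}\label{sec-max}
We use the two results of Erdmann and Holm quoted in the introduction,
\cite[Theorems 1.1 and 3.1]{EH}. Complexity at most 1 means that the
terms of the minimal projective resolution have bounded dimension.

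Suppose that $A$ is selfinjective and that
$\add(X)=\{M\mid\Ext^1_A(X,M)=0\}$. Then $A\in\add(X)$, so a right
$\add(X)$-approximation of a module $M$ is surjective. Its kernel $X_1$
satisfies $\Ext^1_A(X,X_1)=0$. Thus there is an exact sequence
\begin{equation}\label{eq-approx}
0\to X_1\to X_0\to M\to0\qquad\text{with } X_0,X_1\in\add(X).
\end{equation}
It splits if $\Ext^1_A(M,X)=0$. Hence the one-sided condition already
implies that $X$ is maximal $1$-orthogonal.

\subsection{Spaces of modules}\label{sec-spaces}
Let $R_m$ be the set of $A$-module structures on $K^m$, with the Zariski
topology. We consider only points with coordinates in $K$. This is a
noetherian space, and the rank of a matrix of polynomial functions on
$R_m$ is lower semicontinuous.

If $N\in R_m$ and $\Ext^1_A(N,N)=0$, then the isomorphism class of $N$ is
open. Over an algebraically closed field this is Voigt's lemma
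\cite{Gabriel}. The general case follows from the Noether-Deuring
theorem, by which modules that become isomorphic over an extension field
are isomorphic.

\subsection{Band modules \cite{BR}}\label{sec-band}
A band $b$ of a string algebra and an invertible matrix $T$ define a
module $M(b,T)$. The modules $M(b,T)$ and $M(b,T')$ are isomorphic if and
only if $T$ and $T'$ are similar. Every indecomposable summand of
$M(b,T)$ is fixed by the Auslander-Reiten translation of the string
algebra.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodicity of simple modules}

Theorem \ref{thm-main} will be deduced from the next result. Part (a)
adapts the open orbit argument of \cite{Dade} and \cite{Dugas} to
arbitrary fields. The idea behind (b) is close to the proof by R.~Dehy
and B.~Keller \cite{DK} that rigid objects are determined by their
indices.

\begin{theorem}\label{thm-open}
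Let $A$ be selfinjective, and let $M$ be a module without projective
summands which is simple or satisfies $\Ext^1_A(M,M)=0$. Let
$H=\Omega^a\nu^b$ with $a,b\in\mathbb Z$.
\begin{enumerate}
\item[(a)] If $M$ has complexity at most $1$, then $M$ is
$\Omega$-periodic.
\item[(b)] If $0\to X_1\to X_0\to M\to0$ is exact and $HX_i$ is stably
isomorphic to $X_i$ for $i=0,1$, then $HM\cong M$.
\end{enumerate}
\end{theorem}

Both parts rest on one observation.

\begin{lemma}\label{lem-open}
For $M$ and $H$ as above and any $m$, the modules in $R_m$ which are
stably isomorphic to $HM$ form an open set.
\end{lemma}

\begin{proof}
First let $H$ be the identity. It suffices to show that the isomorphism
class of $N_0=M\oplus P$ is open for $P$ projective. By
\ref{sec-spaces} we may assume that $M$ is simple. Let $e$ run through a
complete set of primitive orthogonal idempotents. The conditions
$$\dim Ne\ge\dim N_0e,\qquad \dim N(\soc A)e\ge\dim N_0(\soc A)e$$
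define an open subset of $R_m$. The first set of inequalities consists of
equalities, since both sides add up to $m$. So $N$ and $N_0$ have the same
composition factors. By \ref{sec-selfinj}, the second set says that $P$
is a summand of $N$. A complement has the single composition factor $M$,
whence $N\cong N_0$.

For general $H$, it is enough to find a polynomial map $R_m\to R_{m'}$
which sends each $N$ to a module stably isomorphic to $H^{-1}N$, and to
take a preimage. Such maps clearly exist for $\nu^{\pm1}$. The kernel of
the multiplication $N\otimes_KA\to N$ is stably isomorphic to $\Omega N$.
It is identified with $N\otimes_K(A/K)$ by
$x\otimes\bar y\mapsto x\otimes y-xy\otimes1$, and the action becomes
$$(x\otimes\bar y)z=x\otimes\overline{yz}-xy\otimes\bar z.$$
This gives a polynomial map for $\Omega$. Applying the same construction
to the dual of $N$ and dualizing gives one for $\Omega^{-1}$. Now compose
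these maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-open}]
(a) For some $m$, we have $\dim\Omega^kM=m$ for infinitely many $k\ge0$.
Let $W\subseteq R_m$ be the union of the isomorphism classes of these
modules. Each class is open in $W$ by Lemma \ref{lem-open}, and $W$ is
quasi-compact. So there are only finitely many classes, and $M$ is
periodic.

(b) There is a triangle $X_0\to M\to\Omega^{-1}X_1\to$. Applying $H$, we
see that $M$ and $HM$ are stably isomorphic to the middle terms $E$ and
$E'$ of two extensions of $\Omega^{-1}X_1$ by $X_0$. Represent $E$ and
$E'$ in $R_m$ by block triangular matrices with the same diagonal blocks.
The conditions on the off-diagonal blocks are linear, so
$E_t=(1-t)E+tE'$ lies in $R_m$ for all $t\in K$. By Lemma
\ref{lem-open}, the module $E_t$ is stably isomorphic to $M$ for all but
finitely many $t$, and likewise to $HM$. This proves the claim if $K$ is
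infinite.

If $K$ is finite, extend scalars to a rational function field over $K$.
Simple modules remain simple, so the hypotheses are preserved and all
projective modules are defined over $K$. The resulting stable isomorphism
descends to $K$ by the Noether-Deuring theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $G=\Omega^{n+2}\nu$. The simple modules have complexity at most 1 by
\cite{EH}, so they are $\Omega$-periodic by Theorem \ref{thm-open}(a).
As $\nu$ permutes them, some power $G^p$ fixes them all. This is (a).

Let $n=1$. Theorem \ref{thm-open}(b), applied to $H=G^r$ and the sequence
\eqref{eq-approx}, shows that $G^r$ fixes every simple module. So (a)
holds with $p=r$. It also shows that $G^r$ fixes the non-projective
indecomposable summands of any other maximal $1$-orthogonal module. By
symmetry, $r$ is independent of $X$.

It remains to derive (b) from (a). For a module $N$, let $[N]$ be the
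vector of composition multiplicities of $N$ after its projective summands
have been removed. For a triangle $L\to M\to N\to$ we have
$[M]\le[L]+[N]$ by \ref{sec-selfinj}. Applying $G^{p}$ to a composition
series of a module $M$ without projective summands, we get
$[G^pM]\le[M]$. The same holds for $G^{-p}$, so $[G^pM]=[M]$. Moreover,
for $S$ simple,
$$\Hom_A(G^pM,S)\cong\underline{\Hom}_A(G^pM,G^pS)\cong\Hom_A(M,S).$$
Thus $G^pM$ and $M$ have isomorphic projective covers. With $\Omega^iM$
in place of $M$ this reads $\nu^pP_{i+p(n+2)}\cong P_i$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maximal 1-orthogonal modules from surfaces}\label{sec-surface}

\subsection{The algebras}
Fix an odd integer $h\ge7$ and a simplicial triangulation of a closed
connected oriented surface in which every vertex lies on exactly $h$
edges. An example with $h=7$ is Klein's triangulation of the surface of
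genus 3, with 24 vertices and 84 edges \cite{SW}. We call the vertices of
the triangulation {\it points}.

Let $Q$ be the quiver whose vertices are the edges, with one arrow
$vv'\to vv''$ for each positively oriented triple $(v,v',v'')$ spanning a
triangle. We say that this arrow turns about $v$. For an arrow $\alpha$,
let $\bar\alpha$ be the other arrow with the same source. Two arrows
start at the target of $\alpha$: the arrow $f(\alpha)$ in the same
triangle as $\alpha$, and the arrow $g(\alpha)$ which turns about the
same point as $\alpha$. A path
$\alpha^{(l)}=\alpha\, g(\alpha)\cdots g^{l-1}(\alpha)$ with $l\ge1$ is
called a {\it fan}, and $\alpha^{(0)}$ is the trivial path at the source
of $\alpha$.

Let $\rho$ be a simplicial $1$-cocycle with values in $K^\times$. If
$\alpha$ starts at $vv'$ and turns about $v$, put
$\rho_\alpha=\rho(v,v')$. Then $\rho_\alpha\rho_{\bar\alpha}=1$ and
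$\rho_\alpha\rho_{f(\alpha)}\rho_{f^2(\alpha)}=1$. So we can choose
$\kappa_\alpha\in K^\times$ with
$\kappa_\alpha=\rho_\alpha\kappa_{f(\alpha)}$ for all $\alpha$. Let
$\Lambda$ be the quotient of $KQ$ by all paths of length $h+1$ and the
relations
$$\alpha f(\alpha)=\kappa_\alpha\,\bar\alpha^{(h-1)},\qquad
\alpha\, f(\alpha)\,g(f(\alpha))=0,\qquad
\alpha\, g(\alpha)\,f(g(\alpha))=0.$$
When all $\kappa_\alpha$ are $1$, this is a weighted surface algebra
\cite{ES}. We shall constantly use that {\it the product of two fans
about different points is zero unless both are arrows}. The next lemma is
proved in the same way as the basis theorem in \cite{Enomoto}.

\begin{lemma}\label{lem-basis}
Let $\alpha$ start at the vertex $i$ of $Q$. Then $P(i)=e_i\Lambda$ has
dimension $2h$, with basis
$$e_i,\qquad \alpha^{(l)},\ \bar\alpha^{(l)}\quad(1\le l<h),\qquad
\alpha^{(h)}=\rho_\alpha\bar\alpha^{(h)}.$$
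Its socle is spanned by $\alpha^{(h)}$, and $\Lambda$ is selfinjective.
\end{lemma}

\begin{proof}
A non-zero path is a fan or stays in one triangle. Reducing
$\alpha f(\alpha)f^2(\alpha)$ in two ways gives
\begin{equation}\label{eq-socle}
\kappa_\alpha\bar\alpha^{(h)}=\alpha f(\alpha)f^2(\alpha)
=\kappa_{f(\alpha)}\alpha^{(h)},
\end{equation}
and longer paths in a triangle vanish. So the listed elements span $P(i)$.

Conversely, take a vector space with this basis. Let the arrows act by
prolonging $e_i$ and the fans of length less than $h$ to fans, by
$\beta\cdot f(\beta)=\kappa_\beta\bar\beta^{(h-1)}$ for
$\beta\in\{\alpha,\bar\alpha\}$, and by zero in all other cases. The zero
relations are satisfied. The two sides of the first relation, for an
arrow $\gamma$, annihilate all basis vectors except possibly $e_i$ and an
arrow $\beta$ with $f(\beta)=\gamma$. On $e_i$ they agree by definition.
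On $\beta$ they give the outer terms of \eqref{eq-socle} for $\beta$,
which agree by the choice of $\kappa$. We obtain a module of dimension
$2h$ generated by $e_i$, so the elements are independent.

If $x\in P(i)$ is not a multiple of $\alpha^{(h)}$, then an arrow which
prolongs a shortest term of $x$ does not annihilate $x$. Hence $P(i)$
embeds in the injective hull of the simple module at $i$. Summing
dimensions over $i$ shows that these embeddings are isomorphisms.
\end{proof}

Since $h$ is odd, $\Lambda$ is $\mathbb Z/2$-graded by the parity of the
length of paths. Let $A$ be the corresponding double cover. Its quiver
has vertices $(i,\epsilon)$ for $\epsilon\in\mathbb Z/2$, and an arrow
$(i,\epsilon)\to(j,\epsilon+1)$ for each arrow $i\to j$ of $Q$; its
relations are the lifts of those of $\Lambda$. We identify $A$-modules
with graded $\Lambda$-modules, and $A$-homomorphisms with homomorphisms
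of degree zero. The algebra $A$ is selfinjective, and its indecomposable
projectives are the $P(i)$ with their two gradings. Let $\Theta$ be
$\Omega$ followed by the change of parity. This is an equivalence of the
stable category of $A$.

\subsection{Chords}
Fix a point $v$, and label the edges at $v$ by the integers modulo $h$,
so that the arrows about $v$ are $a_i\colon i\to i+1$. Let $x_i$ be the
third edge of the triangle containing $a_i$; it does not contain $v$. Put
$$b_i=f(a_i)\in e_{i+1}\Lambda e_{x_i},\qquad
c_i=\kappa_{b_i}^{-1}f(b_i)\in e_{x_i}\Lambda e_i,\qquad
w_{i,j}=a_i^{(j-i)}\quad(i\le j).$$
Then $b_ic_i=w_{i+1,i+h}$. Up to scalars, the arrows ending at $i$ are
$a_{i-1}$ and $c_i$, and they are prolonged to fans by $a_i$ and
$b_{i-1}$ respectively.

For integers $i<j$ such that $j-i$ is odd and at most $h-2$, let
$$U_{i,j}=P(i+1)/(b_i\Lambda+w_{i+1,j+1}\Lambda),$$
graded so that its top is even. It is uniserial, with composition factors
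$i+1,\dots,j$.

We attach to $v$ a convex polygon $\Pi_v$ with vertex set $\mathbb Z/h$.
By a {\it chord} we mean a side or a diagonal. As $h$ is odd, every chord
can be written as $\{i,j\}$ with $i,j$ as above, uniquely up to a common
translation by a multiple of $h$. We call $U_{i,j}$ the {\it chord
module} of this chord. The chord modules of the sides of all the polygons
are the even simple modules. Two chords {\it cross} if they are distinct
and meet in the interior of the polygon.

\begin{theorem}\label{thm-surface}
Choose a triangulation of each polygon $\Pi_v$, and let $\Delta$ be the
set of chord modules of all sides and all chosen diagonals. Then
$$X=A\oplus\bigoplus_{U\in\Delta}
\bigl(U\oplus\Theta U\oplus\Theta^2U\oplus\Theta^3U\bigr)$$
is a maximal $1$-orthogonal $A$-module.
\end{theorem}

The combinatorics is that of the polygon model for cluster categories of
type $\mathbb A$ \cite{CCS}. Simple modules and their syzygies were used
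in \cite{E2} to build candidates for maximal $2$-orthogonal modules over
weighted surface algebras. The proof of Theorem \ref{thm-surface} takes
three lemmas.

\begin{lemma}\label{lem-res}
The module $U_{i,j}$ is the cokernel of $d_1$ in an exact complex of
period $4$,
$$P(i+1)\xrightarrow{d_0}P(j)\xrightarrow{d_3}P(i)\oplus P(x_j)
\xrightarrow{d_2}P(x_i)\oplus P(j+1)\xrightarrow{d_1}P(i+1).$$
The maps are left multiplication by $d_0=w_{j,i+1+h}$ and
$$d_1=\begin{pmatrix}b_i&w_{i+1,j+1}\end{pmatrix},\qquad
d_2=\begin{pmatrix}c_i&-z\\-w_{j+1,i+h}&b_j\end{pmatrix},\qquad
d_3=\begin{pmatrix}w_{i,j}\\c_j\end{pmatrix},$$
where $z=\kappa_{a_j}g(b_i)^{(h-2)}$ if $j=i+1$, and $z=0$ otherwise.
All entries are odd.
\end{lemma}

\begin{proof}
Put $\ell=j-i$. For $\ell\ge3$, consecutive maps compose to zero by the
rule for products of fans and the identity $b_kc_k=w_{k+1,k+h}$. For
$\ell=1$ we need in addition that $b_iz=a_jb_j$ and $c_ia_i=zc_j$. The
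first equation is a defining relation. In the second, both sides are
multiples of $g(b_i)^{(h-1)}$, and left multiplication by $b_i$ takes
both to $w_{j,j+h}\ne0$.

The ranks of $d_0$ and $d_1$ are $\ell$ and $2h-\ell$. The map $d_2$ is
injective on the span of the $2h+\ell$ elements
$$(b_{i-1}^{(l)},0),\quad(0,g(b_j)^{(l)})\quad(0\le l<h),
\qquad(w_{i,k},0)\quad(i<k\le j).$$
To see this, compare in turn the coefficients of the fans starting with
$c_i$ in the first coordinate, those starting with $b_j$ in the second,
and those starting with $a_{j+1}$ in the second. Similarly, $d_3$ is
injective on the span of the $2h-\ell$ elements $b_{j-1}^{(l)}$
$(0\le l<h)$ and $w_{j,k}$ $(j<k\le i+h)$: use first the fans starting
with $c_j$, and then those starting with $a_i$. Exactness follows by
counting dimensions.
\end{proof}

Let $U$ be a chord module. By the lemma, $\Theta^kU$ is the cokernel of
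$d_{k+1}$ with even generators (indices modulo 4). In particular
$\Theta^4U\cong U$. For an $A$-module $M$, apply $\Hom_\Lambda(-,M)$ to
the complex. We get a complex $C(U,M)$ whose terms in degrees $0,1,2,3$
are
$$Me_{i+1},\qquad Me_{x_i}\oplus Me_{j+1},\qquad
Me_i\oplus Me_{x_j},\qquad Me_j,$$
and whose differentials are right multiplication by the above matrices.
The terms are graded by the grading of $M$, and $\Ext^1_A(\Theta^kU,M)$
is the odd part of the cohomology in degree $k+1$. We write $U\perp M$ if
$C(U,M)$ has no odd cohomology, that is, if $\Ext^1_A(\Theta^kU,M)=0$ for
all $k$. Note that $U\perp M$ is equivalent to $U\perp\Theta M$.

\begin{lemma}\label{lem-cross}
Let $U$ and $U'$ be the modules of a chord of $\Pi_v$ and a chord of
$\Pi_{v'}$. Then $U\perp U'$ fails if and only if $v=v'$ and the two
chords cross.
\end{lemma}

\begin{proof}
Write $U=U_{i,j}$. Suppose first that $v=v'$ and $U'=U_{k,l}$. Then $U'$
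has a basis $u_m\in U'e_m$ $(k<m\le l)$, and $u_m$ is odd exactly when
$m-k$ is even. The complex $C(U,U')$ is
$$\cdots\to U'e_{i+1}\to U'e_{j+1}\to U'e_i\to U'e_j\to
U'e_{i+1}\to\cdots,$$
with terms of dimension at most 1. In each period, an endpoint $s$ of the
chord $\{i,j\}$ contributes the two terms $U'e_s$ and $U'e_{s+1}$, and
every differential joins terms belonging to different endpoints. The
contribution of $s$ contains a non-zero odd vector if and only if $s$ has
a representative modulo $h$ with $k<s<l$. It is zero if $s$ has no
representative in $[k,l]$. So if the chords cross, all differentials
vanish and there is odd cohomology.

Assume that the chords do not cross and that there is a non-zero odd
vector. Then the two endpoints have representatives $s<t$ in $[k,l]$. Two
of the four differentials are the maps $\pm w_{m,m'}$ with
$m\in\{s,s+1\}$, $m'\in\{t,t+1\}$ and $m'-m$ odd, and these match the four
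terms in pairs. Any $m\in[k,l+1]$ with $m-k$ odd satisfies $k<m\le l$.
Hence each term containing a non-zero odd vector is matched by an
isomorphism with another term, and there is no odd cohomology.

Now let $v\ne v'$. If $U$ is the simple module at an edge containing
$v'$, then it also comes from a side of $\Pi_{v'}$, and the first case
applies. Otherwise $z$ and all $a_k$ annihilate $U'$. Then $C(U,U')$ is a
direct sum of complexes
$$U'e_{k+1}\xrightarrow{b_k}U'e_{x_k}\xrightarrow{c_k}U'e_k
\qquad(k=i,j).$$
Such a complex is zero unless $v'$ is a corner of the triangle containing
$a_k$. In that case the term at the edge opposite to $v'$ vanishes, and
what remains is the action of one arrow about $v'$. An odd basis vector
of $U'$ is neither the generator nor in the socle. So it has non-zero
image if it lies at the source of this arrow, and it is in the image if
it lies at the target. Again there is no odd cohomology.
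\end{proof}

The third lemma is the key to maximality. Let $\mathcal Y$ be the finite
set of indecomposable modules $\Theta^kU$, where $U$ runs through all
chord modules.

\begin{lemma}\label{lem-perp}
Let $M$ be a non-projective indecomposable $A$-module such that
$S\perp M$ for every even simple module $S$. Then $M$ is isomorphic to a
module in $\mathcal Y$.
\end{lemma}

\begin{proof}
Fans of length $h$ annihilate $M$. The hypothesis on $C(U_{j-1,j},M)$ in
degrees $0$, $3$ and $2$ therefore gives the following, for all $v$
and $j$.
\begin{enumerate}
\item[(i)] The socle of $M$ is even.
\item[(ii)] Every odd element of $Me_j$ lies in $Ma_{j-1}+Mc_j$.
\item[(iii)] If $y\in Me_{j-1}$ is odd and $ya_{j-1}\in Mc_j$, then
$y=tc_{j-1}-sw_{j+1,j-1+h}$ for some even $t\in Me_{x_{j-1}}$ and
$s\in Me_{j+1}$.
\end{enumerate}

Suppose that $M$ is not isomorphic to a module in $\mathcal Y$. We claim
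that, in the stable category, every map $\varphi\colon Y\to M$ with
$Y\in\mathcal Y$ is a sum of maps which factor through non-isomorphisms
$Y\to Y'$ with $Y'\in\mathcal Y$. The radical of the endomorphism ring of
$\bigoplus_{Y\in\mathcal Y}Y$ is nilpotent, so the claim implies that
$\underline{\Hom}_A(Y,M)=0$ for all $Y\in\mathcal Y$. This contradicts
(i), since $\mathcal Y$ contains the even simple modules.

Our assumptions on $M$ are invariant under $\Theta^{\pm1}$. It is
therefore enough to prove the claim for one $Y$ in each $\Theta$-orbit.
Observe that $\varphi$ is not a split monomorphism.

\medskip

(a) Let $Y=\Theta S$ with $S$ even and simple. Thus $Y=\rad P(j)$, graded
so that the two arrows generating it are even. If $\varphi$ were
injective, the inclusion $Y\to P(j)$ would extend to $M$. The extension
is not surjective, so it would split $\varphi$. Hence $\varphi$ vanishes
on the socle of $Y$, and it sends the two fans of length $h-1$ into
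$\soc M$. They are odd in $Y$, so by (i) they are sent to zero. The
quotient of $Y$ by the fans of length at least $h-1$ is a direct sum of
two chord modules of length $h-2$. This proves the claim for $Y$.

\medskip

(b) Let $Y=U_{i,j}$ with $j-i\ge3$. Then $\varphi$ is given by an even
element $m\in Me_{i+1}$ with $mb_i=0$ and $mw_{i+1,j+1}=0$. We use two
modules in $\mathcal Y$, both of larger dimension than $Y$. The first is
$$Y'=\Theta^{-1}U_{j,i+h-1}=P(i-1)/w_{i-1,j+1}\Lambda.$$
There is a map $Y\to Y'$ sending the generator to $w_{i-1,i+1}$. The maps
which factor through it correspond to the elements
\begin{equation}\label{eq-first}
yw_{i-1,i+1}\qquad\text{with } y\in Me_{i-1}\text{ even and }
yw_{i-1,j+1}=0.
\end{equation}
The second is $Y''=\Theta U_{j-1,i+h}$. By Lemma \ref{lem-res} it has
even generators $\xi$ and $\eta$, at the vertices $x_{j-1}$ and $i+1$,
with defining relations
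$$\xi c_{j-1}=\eta w_{i+1,j-1},\qquad\eta b_i=0.$$
As $c_{j-1}w_{j-1,j+1}=0$, there is a map $Y\to Y''$ sending the generator
to $\eta$. The map $\varphi$ factors through it if
$mw_{i+1,j-1}\in Mc_{j-1}$. We shall reach this situation by adding
elements of the form \eqref{eq-first} to $m$.

We first show that
\begin{equation}\label{eq-nonsplit}
mw_{i+1,j}\in Mw_{i,j}+Mc_j.
\end{equation}
Let $N$ be the submodule generated by the right hand side. Since
$e_j\Lambda e_j$ is spanned by $e_j$ and a fan of length $h$, the right
hand side equals $Ne_j$. If \eqref{eq-nonsplit} fails, then $Y\to M/N$ is
injective. So the embedding $Y\cong\im d_0\subseteq P(j)$ extends to
$M/N$. The image $V$ of the extension contains $\im d_0$ and is
annihilated by $w_{i,j}$ and $c_j$. By Lemma \ref{lem-res}, the socle of
$P(j)/\im d_0$ has length at most two. It is therefore spanned by the
classes of $w_{j,i+h}$ and $b_{j-1}^{(h-1)}$, which lie at different
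vertices. Neither element belongs to $V$, because
$w_{j,i+h}w_{i,j}\ne0$ and $b_{j-1}^{(h-1)}c_j\ne0$. Thus $V=\im d_0$ and
$\varphi$ splits, a contradiction.

By \eqref{eq-nonsplit} we have $mw_{i+1,j}=y_0w_{i,j}+uc_j$ with $y_0$ and
$u$ odd. Apply (ii) to $y_0$. Since $c_iw_{i,j}=0$, we obtain
$$mw_{i+1,j}=yw_{i-1,j}+uc_j$$
with $y\in Me_{i-1}$ even. Now multiply by $a_j$. We have $uc_ja_j=0$,
because $u\in\rad M$ by (ii) and $c_ja_j$ is a multiple of a fan of
length $h-1$. Hence $yw_{i-1,j+1}=0$. After subtracting
$yw_{i-1,i+1}$ from $m$, we may assume that $mw_{i+1,j}=uc_j$.

Now (iii) applies to the odd element $mw_{i+1,j-1}$. It gives even
elements $t$ and $s$ with
$$(m+sw_{j+1,i+1+h})\,w_{i+1,j-1}=tc_{j-1}.$$
Finally, $sw_{j+1,i+1+h}$ is of the form \eqref{eq-first}. Indeed,
$y=sw_{j+1,i-1+h}$ is defined and even, since $h-2-(j-i)$ is even and
non-negative, and $yw_{i-1,j+1}=sw_{j+1,j+1+h}=0$. This proves the claim.
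\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-surface}]
Lemma \ref{lem-cross} gives $\Ext^1_A(X,X)=0$. Let $M$ be non-projective
and indecomposable with $\Ext^1_A(X,M)=0$. As $\Delta$ contains the even
simple modules, Lemma \ref{lem-perp} shows that $M\cong\Theta^kU'$ for the
module $U'$ of a chord of some $\Pi_v$. By Lemma \ref{lem-cross}, this
chord crosses no chord of the chosen triangulation of $\Pi_v$. So it
belongs to the triangulation, and $M\in\add(X)$. By \ref{sec-max}, $X$ is
maximal $1$-orthogonal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A non-periodic module}

Theorem \ref{thm-surface} holds for every cocycle $\rho$. We now choose
$\rho$ so that $\Omega^2$ multiplies the parameter of a band module by a
scalar of infinite order. This source of non-periodicity is known from
\cite{LS}, \cite{E1} and \cite{Enomoto}.

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
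By the assumption on $K$ there is an element $q\in K^\times$ of infinite
order. Take Klein's triangulation. As the genus is positive, there is an
integral $1$-cocycle $\omega$ which is not a coboundary. Let $\Lambda$ and
$A$ be the algebras of Section \ref{sec-surface} for $\rho=q^\omega$. By
Theorem \ref{thm-surface}, $A$ has a maximal $1$-orthogonal module.

\medskip

(a) Choose a shortest closed edge path on which $\omega$ is non-zero. No
two cyclically consecutive edges of it lie in a common triangle, since
otherwise it could be shortened. Run through this path four times. Denote
the successive points by $v_k$ and the edges by $y_k=v_{k-1}v_k$, where
$k\in\mathbb Z/2m$.

Let $\pi_k$ be the shortest fan about $v_k$ from $y_k$ to $y_{k+1}$, and
let $\pi'_k$ be the one from $y_{k+1}$ to $y_k$. Their lengths $|\pi_k|$
and $|\pi'_k|$ are at least 2 and have sum $h$. Therefore
$$\pi_{k-1}\pi_k=0,\qquad\pi'_k\pi'_{k-1}=0,\qquad
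\pi_k\pi'_k=\rho_k\,\pi'_{k-1}\pi_{k-1},$$
where $\rho_k=\rho(v_k,v_{k-1})$. The product $\theta=\prod_k\rho_k$ is a
power of $q$ with non-zero exponent, so it has infinite order.

Let $P^0$ and $P^1$ be the direct sums of the $P(y_k)$ for $k$ even and
for $k$ odd, with generators $\varepsilon_k$. Both have dimension $2mh$.
For $\lambda\in(K^\times)^{2m}$, the formula
$$\varepsilon_k\mapsto\lambda_{k-1}\varepsilon_{k-1}\pi_{k-1}
+\lambda_k\varepsilon_{k+1}\pi'_k$$
defines $\Lambda$-homomorphisms $\varphi_\lambda\colon P^1\to P^0$ and
$\psi_\lambda\colon P^0\to P^1$. Put
$$M_\lambda=\im\varphi_\lambda,\qquad
I(\lambda)=\prod_{k\text{ even}}\lambda_k/\lambda_{k-1}.$$

Let $\bar\Lambda$ be the quotient of $\Lambda$ by the fans of length
$h-1$; it is a string algebra. By Lemma \ref{lem-basis}, $M_\lambda$ is a
band module over $\bar\Lambda$. It has a generator
$\varphi_\lambda(\varepsilon_k)$ for each odd $k$, with the two arms
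$\pi'_{k-1}$ and $\pi_k$. For $k$ even, the ends of two arms are
identified by
$$\varphi_\lambda(\varepsilon_{k+1})\pi'_k
=\frac{\rho_k\lambda_k}{\lambda_{k-1}}\,
\varphi_\lambda(\varepsilon_{k-1})\pi_{k-1}.$$
Thus $M_\lambda\cong M(b,T_\lambda)$, where $b$ is the primitive root of
the cyclic word formed by the arms, suitably oriented, and $T_\lambda$ is
a monomial matrix whose determinant is a fixed non-zero multiple of
$I(\lambda)$. By \ref{sec-band}, the isomorphism class of $M_\lambda$
determines $I(\lambda)$.

\medskip

(b) The dimension of $\im\varphi_\lambda$ is the sum of the numbers
$|\pi'_{k-1}|+|\pi_k|$ for $k$ odd. In the same way, that of
$\im\psi_\mu$ is their sum for $k$ even. These dimensions add up to
$2mh$. So
$$P^1\xrightarrow{\varphi_{\lambda'}}P^0\xrightarrow{\psi_\mu}
P^1\xrightarrow{\varphi_\lambda}P^0$$
is exact as soon as it is a complex. This happens precisely when
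\begin{align*}
\lambda_{k-1}\mu_{k-1}&=-\rho_k\lambda_k\mu_k&&\text{for $k$ even},\\
\mu_{k-1}\lambda'_{k-1}&=-\rho_k\mu_k\lambda'_k&&\text{for $k$ odd}.
\end{align*}
Given $\lambda$, we can solve these equations for $\mu$ and then for
$\lambda'$. Multiplying them gives
$$I(\lambda)I(\mu)=(-1)^m\prod_{k\text{ even}}\rho_k^{-1},\qquad
I(\mu)I(\lambda')=(-1)^m\prod_{k\text{ odd}}\rho_k.$$
All maps have image in the radical. Hence
$\Omega^2M_\lambda\cong M_{\lambda'}$ with $I(\lambda')=\theta I(\lambda)$,
and the modules $\Omega^{2s}M_\lambda$ $(s\ge0)$ are pairwise
non-isomorphic.

\medskip

(c) Our closed path is the double of a closed path of even length. So the
$\varepsilon_k$ can be given parities for which $\varphi_\lambda$ has
degree zero. This makes $M_\lambda$ an $A$-module $M$ without projective
summands. Forgetting the grading commutes with $\Omega$, so $M$ is not
$\Omega$-periodic.

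The module $M$ is a band module over the string algebra $\bar A$ which
covers $\bar\Lambda$. Let $N$ be an indecomposable summand of $M$. The
transpose of $N$ over $\bar A$ is a quotient of its transpose over $A$.
Hence $N\cong\tau_{\bar A}N$ embeds in $\tau_AN$. On the other hand,
$\dim\tau_AM=\dim\Omega^2M=\dim M$. It follows that $\tau_AN\cong N$ for
every such $N$.

Choose a summand $N$ which is not $\Omega$-periodic. For all $n,s\ge1$ we
have
$$(\Omega^{n+2}\nu)^sN\cong\Omega^{ns}\tau_A^sN\cong\Omega^{ns}N
\not\cong N.$$
This completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks and open questions}

\subsection{}\label{rem-fields}
Let $A$ be as in Theorem \ref{thm-main}, basic and without semisimple
blocks, and suppose that $A/\rad A$ is separable over $K$. By
\cite[Theorem 1.4]{GSS}, in the form given in
\cite[Proposition 3.5]{CDIM}, an isomorphism
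$\Omega^k(A/\rad A)\cong A/\rad A$ implies that the $k$-th syzygy of the
bimodule $A$ is the twist of $A$ by an automorphism $\sigma$. Theorem
\ref{thm-main} gives this for $k=p(n+2)$, and for $k=3r$ if $n=1$.

If $K$ is algebraic over a finite field, then separability is automatic
and $\sigma$ has finite order. In that case $A$ is a periodic algebra, and
all its non-projective indecomposable modules are $\Omega$-periodic. So
Theorem \ref{thm-sharp} holds for exactly the fields stated.

\subsection{}
The algebra in the proof of Theorem \ref{thm-sharp} has $168$ simple
modules, each of period $4$, and dimension $2352$. It is twisted periodic
and not periodic. Thus the periodicity conjecture fails even for
selfinjective algebras with a $2$-cluster tilting module. Since
$\nu N\cong\Omega^{-2}N$, no positive power of its Nakayama automorphism
is inner. We have made no attempt to find the smallest example.

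\subsection{}
Two questions remain open for $n\ge2$. The first is whether one can take
for $p$ the order of $\Omega^{n+2}\nu$ on the summands of $X$. Our proof
joins two extensions by a line, and longer resolutions by $\add(X)$ need
not lie in one irreducible family. The second is whether a selfinjective
algebra with a maximal $n$-orthogonal module, $n\ge2$, can have a
non-periodic non-projective indecomposable module. We also do not know a
symmetric example for any $n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
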